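\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Quasi-recognizability of torsion-free $S$-adic shifts]
{A short proof that torsion-free $S$-adic shifts are quasi-recognizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bustos-Gajardo, Ma\~nibo and Yassawi proved that a torsion-free directive
sequence on alphabets of bounded size is \emph{quasi-recognizable}: its shift
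factors onto the odometer defined by the lengths of the morphisms. We give a
short, self-contained proof. We choose a minimal subset of the product of the
shift and the odometer, and show that it is the graph of the factor map. The
only combinatorial input is the Morse--Hedlund theorem. We then recover a
recognizable representation of the shift and its maximal equicontinuous
factor, and we indicate how fast the alphabets may grow.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Dekking}, Dekking determined the eigenvalues of constant-length
substitution shifts, building on work of Martin \cite{Martin} and Kamae
\cite{Kamae}. A basic step is that an aperiodic primitive substitution of
length $q$ generates a shift which factors onto the $q$-adic odometer. For an
$S$-adic shift, generated by morphisms of lengths $q_0,q_1,\dotsc$, the
corresponding statement can fail \cite[Example~13]{BMY}. Bustos-Gajardo,
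Ma\~nibo and Yassawi showed that it holds, for minimal aperiodic shifts and
alphabets of bounded size, when every prime dividing some $q_k$ divides
infinitely many $q_n$ \cite[Theorem~9]{BMY}. In their terminology,
\emph{torsion-free} directive sequences are \emph{quasi-recognizable}. Their
description of the spectrum rests on this theorem, and our purpose is to give
it a simpler proof (Theorem~\ref{thm:main}).

The proof in \cite{BMY} follows Dekking's. It works with the cyclic partitions
of the shift into $\sigma^k$-minimal sets, and with their cardinalities
$\gamma(k)$. It needs six properties of these, five of which are quoted from
\cite{Dekking}. It then bounds the word complexity in terms of $\gamma$, shows
by a limiting argument that $\gamma(q_0\cdots q_{n-1})=q_0\cdots q_{n-1}$, and
assembles the resulting towers into a factor map.

We dispense with the cyclic partitions and the function $\gamma$, and treat all
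levels at once. A decomposition of a point into supertiles of all orders has an
\emph{address} in the odometer, which records where the cuts fall. Take a
minimal set of pairs (point, address). If some point has two addresses $z$ and
$z+t$ in this set, then by minimality it has all the addresses $z+kt$. Since
the odometer has no torsion, supertiles of some order then begin at so many
places that the point is periodic. So the minimal set is a graph, and
continuity and equivariance are automatic.

The ingredients have a history. Playing overlapping supertiles against the
Morse--Hedlund theorem \cite{MH} is the idea of \cite{Dekking} and \cite{BMY}.
Translating a minimal set along a group coordinate is a classical device for
group extensions; see \cite{Furstenberg,Auslander}. The torsion of odometers is
described in \cite{DDMP}. A related bound on the number of disjoint
factorizations of an aperiodic sequence comes from the critical factorization
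theorem, and is used for automatic systems by Krawczyk \cite{Krawczyk}; we do
not need it. Nor do we use the eventual recognizability theorems of Berth\'e,
Steiner, Thuswaldner and Yassawi \cite{BSTY} and of B\'eal, Perrin, Restivo and
Steiner \cite{BPRS}, which allow finitely many exceptional levels. What is new
here, as far as we know, is obtaining the factor map as a minimal set.

In Section~\ref{sec:prelim} we fix notation. In Section~\ref{sec:recog} we
prove the theorem, discuss its hypotheses, and deduce the existence of a
recognizable representation. In Section~\ref{sec:height} we deduce the form of
the maximal equicontinuous factor. Results of \cite{BMY} are numbered as in the
arXiv version, and none of them is used in our proofs.

\section{Preliminaries}\label{sec:prelim}

We write $\sigma$ for the left shift on two-sided sequences over a finite
alphabet, and $x_{[i,j)}$ for the subword $x_i\cdots x_{j-1}$. A shift is
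\emph{aperiodic} if it contains no $\sigma$-periodic point. For a homeomorphism
of a compact space, a \emph{minimal set} is a non-empty closed invariant set
with no proper subset of the same kind. Every non-empty closed invariant set
contains a minimal set, and two minimal sets that meet are equal.

\subsection{$S$-adic shifts}
Let $\bt=(\theta^{(n)})_{n\ge0}$ be a \emph{constant-length directive
sequence} with length sequence $(q_n)$. That is, the $\A_n$ are finite
alphabets and $\theta^{(n)}\colon\A_{n+1}\to\A_n^{q_n}$ are morphisms, extended
to words and sequences by concatenation. We assume that $q_n>1$ infinitely
often, and put
\[
 p_n\coloneqq q_0\cdots q_{n-1},\qquad
 \theta^{[n,N)}\coloneqq\theta^{(n)}\circ\dots\circ\theta^{(N-1)},
\]
with $p_0=1$ and $\theta^{[0,0)}$ the identity. The words $\theta^{[0,n)}(a)$,
$a\in\A_n$, are the \emph{$n$-supertiles}. They have length $p_n$, and there
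are at most $|\A_n|$ of them.

Let $X^{(n)}$ be the set of $x\in\A_n^{\Z}$ each of whose subwords occurs in
some $\theta^{[n,N)}(a)$ with $N>n$ and $a\in\A_N$. This is a shift, non-empty
by compactness, and $\theta^{(n)}(X^{(n+1)})\subseteq X^{(n)}$. The
\emph{$S$-adic shift} generated by $\bt$ is $X=X_{\bt}\coloneqq X^{(0)}$. Set
\[
 B_n\coloneqq\theta^{[0,n)}(X^{(n)}).
\]
The sets $X=B_0\supseteq B_1\supseteq\cdots$ are non-empty and compact. Since
$\theta^{[0,n)}\circ\sigma=\sigma^{p_n}\circ\theta^{[0,n)}$, we have
$\sigma^{p_n}B_n=B_n$. Thus $\sigma^jB_n$ is well defined for $j\in\Z/p_n\Z$.

\subsection{Odometers}
We regard the odometer of the length sequence as the compact group
\[
 G=\Z_{(q_n)}\coloneqq\varprojlim\Z/p_n\Z,
\]
and write $z_n\in\Z/p_n\Z$ for the $n$-th coordinate of $z\in G$. The integers
are dense in $G$, so the rotation $(G,+1)$ is minimal; like any rotation, it is
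equicontinuous. We write $\ord(z_n)$ for the order of $z_n$ in $\Z/p_n\Z$, and
$\nu_r$ for the valuation at a prime $r$.

\section{Quasi-recognizability and recognizability}\label{sec:recog}

The following two notions are those of \cite[Definitions~5 and~8]{BMY}.

\begin{definition}[Quasi-recognizable and torsion-free sequences]
Let $\bt$ be a constant-length directive sequence such that every
$(X^{(n)},\sigma)$ is minimal. It is \emph{quasi-recognizable} if there is a
factor map $(X,\sigma)\to(G,+1)$. It is \emph{torsion-free} if $X$ is aperiodic
and every prime that divides some $q_k$ divides infinitely many $q_n$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\bt$ be a torsion-free directive sequence with $|\A_n|\le K$ for all $n$.
Then $\bt$ is quasi-recognizable. Moreover, the factor map $\pi\colon X\to G$
can be chosen so that, for all $n$ and all $j\in\Z/p_n\Z$,
\begin{equation}\label{eq:towers}
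 \pi(x)_n=j\iff x\in\sigma^jB_n.
\end{equation}
\end{theorem}

We need two elementary facts. The first is the Morse--Hedlund theorem
\cite{MH}, whose proof we recall. The second says that $G$ has no torsion.

\begin{lemma}\label{lem:MH}
If a two-sided sequence $y$ has at most $d$ subwords of length $d$, for some
$d\ge1$, then $y$ is periodic.
\end{lemma}

\begin{proof}
The number $P(k)$ of subwords of length $k$ is non-decreasing, with $P(0)=1$
and $P(d)\le d$. So $P(k+1)=P(k)$ for some $k<d$. Each subword of length $k$
then extends by exactly one letter on either side. Hence $y_{[i,i+k)}$
determines $\sigma^iy$, and the orbit of $y$ is finite.
\end{proof}

\begin{lemma}\label{lem:order}
If $\bt$ is torsion-free and $0\ne t\in G$, then $\ord(t_n)\to\infty$.
\end{lemma}

\begin{proof}
Represent each $t_n$ by an integer. Choose $m$ with $p_m\nmid t_m$, and a prime
$r$ with $c\coloneqq\nu_r(t_m)<\nu_r(p_m)$. For $n\ge m$ we have
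$t_n\equiv t_m\pmod{p_m}$, so $\nu_r(t_n)=c$ and
\begin{equation}\label{eq:order}
 \ord(t_n)=p_n/\gcd(t_n,p_n)\ge r^{\nu_r(p_n)-c}.
\end{equation}
As $r$ divides $p_m$, it divides infinitely many $q_n$, and so
$\nu_r(p_n)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set
\[
 Z\coloneqq\{(x,z)\in X\times G: x\in\sigma^{z_n}B_n\text{ for all }n\}
\]
is closed and invariant under $(x,z)\mapsto(\sigma x,z+1)$. It is non-empty,
since it contains $\bigl(\bigcap_nB_n\bigr)\times\{0\}$. Let $M\subseteq Z$ be
a minimal set. As $X$ and $G$ are minimal, $M$ projects onto both. We claim
that $M$ is the graph of a function on $X$.

Suppose that $(x,z)$ and $(x,z+t)$ lie in $M$, with $t\ne0$. Translation by
$(0,t)$ commutes with the dynamics, so $M+(0,t)$ is a minimal set. It meets
$M$, and hence equals $M$. Therefore $(x,z+kt)\in Z$ for all $k\in\Z$.

By Lemma~\ref{lem:order}, there is an $n$ with $d\coloneqq\ord(t_n)\ge K$. The
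multiples of $t_n$ in $\Z/p_n\Z$ are the multiples of $g\coloneqq p_n/d$. So
$y\coloneqq\sigma^{-z_n}x$ satisfies $\sigma^{kg}y\in B_n$ for all $k\in\Z$,
and in particular
\[
 y_{[kg,(k+d)g)}\text{ is an $n$-supertile for every }k\in\Z.
\]
Read $y$ as a sequence whose letters are the blocks $y_{[kg,(k+1)g)}$. This
sequence has at most $K\le d$ subwords of length $d$, so it is periodic by
Lemma~\ref{lem:MH}. Then $y\in X$ is periodic, a contradiction.

Thus $M$ is the graph of a surjection $\pi\colon X\to G$. Since $M$ is compact,
$\pi$ is continuous, and since $M$ is invariant, $\pi(\sigma x)=\pi(x)+1$. So
$\bt$ is quasi-recognizable.

Finally, $C\coloneqq\{x:\pi(x)_n=0\}$ is a non-empty closed
$\sigma^{p_n}$-invariant set, and it lies in $B_n$ because $M\subseteq Z$. Its
preimage under $\theta^{[0,n)}\colon X^{(n)}\to B_n$ is non-empty, closed and
$\sigma$-invariant, so it is all of $X^{(n)}$. Hence $C=B_n$, and shifting
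gives \eqref{eq:towers}.
\end{proof}

\begin{remark}\label{rem:hypotheses}
The construction of $\pi$ uses only that $X$ itself is minimal and aperiodic,
and that each $t\neq0$ satisfies $\ord(t_n)\ge|\A_n|$ for some $n$. By
\eqref{eq:order}, where the exponent is at least $1$, the last condition holds
in each of the following cases.
\begin{enumerate}
\item The alphabets have at most $K$ letters, and every prime $r<K$ that
divides some $q_k$ divides infinitely many $q_n$. Larger primes need no
hypothesis.
\item The alphabets are possibly unbounded, but
$\liminf_n|\A_n|/r^{\nu_r(p_n)}=0$ for every prime $r$ that divides some $q_k$.
\end{enumerate}
\end{remark}

In \cite[Remark~11]{BMY} it is stated that, for torsion-free sequences, the
growth condition $|\A_n|/p_n\to0$ suffices. This follows from (2) when all the
lengths are powers of one prime. In general the primes have to be considered
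separately, as we now show.

\begin{example}
Let $\mu$ be the Thue--Morse substitution and $Y$ its shift. Recall that $Y$
has linear complexity and that its maximal equicontinuous factor is the
$2$-adic odometer \cite{Dekking,Queffelec}. Hence $(Y,\sigma^{3^n})$ is
minimal, and so $\mu^n(Y)$ is minimal under $\sigma^{6^n}$. Let
\[
 \A_n\coloneqq\{\mu^n(w): w\text{ is a word of length $3^n$ of }Y\},
\]
and let $\theta^{(n)}$ cut each word of $\A_{n+1}$ into six words of $\A_n$.
Then $X^{(n)}$ is contained in the minimal shift obtained by reading $\mu^n(Y)$
in blocks of length $6^n$, and so equals it. Thus $\bt$ is torsion-free, with
$X=Y$, $p_n=6^n$ and $|\A_n|=O(3^n)=o(p_n)$. But $Y$ does not factor onto
$\Z/3\Z$, so $\bt$ is not quasi-recognizable.
\end{example}

Recall that $\bt$ is \emph{recognizable} if, for every $n$, the map
$(j,y)\mapsto\sigma^j\theta^{(n)}(y)$ is injective on
$\{0,\dots,q_n-1\}\times X^{(n+1)}$. From \eqref{eq:towers} we recover the
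torsion-free case of \cite[Theorem~14]{BMY}. As there, we identify letters that
have the same image.

\begin{corollary}\label{cor:recog}
Let $\bt$ be a torsion-free directive sequence with $|\A_n|\le K$ for all $n$.
Then $X$ is generated by a recognizable directive sequence
$\boldsymbol{\widehat\theta}$ with the same lengths, on alphabets of at most
$K$ letters.
\end{corollary}

\begin{proof}
Let $\widehat\A_n$ be the set of $n$-supertiles, and let
$\widehat\theta^{(n)}$ cut an $(n+1)$-supertile into its $q_n$ pieces of length
$p_n$. The surjections $c_n\colon\A_n\to\widehat\A_n$,
$a\mapsto\theta^{[0,n)}(a)$, satisfy
$\widehat\theta^{(n)}\circ c_{n+1}=c_n\circ\theta^{(n)}$. So, by compactness,
the level-$n$ shift of $\boldsymbol{\widehat\theta}$ is $c_n(X^{(n)})$. This is
$(B_n,\sigma^{p_n})$ read in blocks of length $p_n$; at level $0$ it is $X$.
Under these identifications, $\widehat\theta^{(n)}$ is the inclusion of
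$B_{n+1}$ in $B_n$. Recognizability therefore means that the sets
$\sigma^{jp_n}B_{n+1}$, $0\le j<q_n$, are disjoint, which holds by
\eqref{eq:towers}.
\end{proof}

\section{Eigenvalues and height}\label{sec:height}

A number $\lambda\in S^1$ is a \emph{continuous eigenvalue} of $X$ if
$f\circ\sigma=\lambda f$ for some continuous $f\colon X\to S^1$. These numbers
form a group $E$. It is classical that the maximal equicontinuous factor of a
minimal system is a rotation on the dual of the discrete group $E$; see
\cite{Auslander}. The next statement is \cite[Corollary~21]{BMY}, where the
integer $h$ is named the \emph{height}. As there, the proof rests on the
finiteness of one fibre of $\pi$. For a different route to the rationality of
the eigenvalues, based on recognizability, see \cite{BCE}.

\begin{corollary}\label{cor:MEF}
Let $\bt$ be a torsion-free directive sequence with $|\A_n|\le K$ for all $n$.
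Then every continuous eigenvalue of $X$ is a root of unity, and the maximal
equicontinuous factor of $X$ is $\Z_{(q_n)}\times\Z/h\Z$ for some $h$ coprime
to every $q_n$.
\end{corollary}

\begin{proof}
By \eqref{eq:towers}, $F\coloneqq\pi^{-1}(0)=\bigcap_nB_n$. For every $n$, the
points of $F$ show at most $K^2$ different words on $[-p_n,p_n)$. Hence
$|F|\le K^2$. Put $N\coloneqq(K^2)!$ and fix $u\in F$.

Let $\lambda\in E$, with eigenfunction $f$ normalized by $f(u)=1$. The orbit of
$u$ is dense, so $\Gamma\coloneqq\{(\pi(x),f(x)):x\in X\}$ is the closed
subgroup of $G\times S^1$ generated by $(1,\lambda)$. The projection of
$\Gamma$ onto $G$ has kernel $\{0\}\times f(F)$, whose order divides $N$. So
the character $(z,s)\mapsto s^N$ of $\Gamma$ descends to a continuous character
of $G$ that sends $1$ to $\lambda^N$. Any such character factors through some
$\Z/p_n\Z$, so $\lambda^{Np_n}=1$ for some $n$. In particular, $\lambda$ is a
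root of unity.

Let $E_0$ be the group of roots of unity whose order divides some $p_n$. It is
the dual of $G$, and $E_0\subseteq E$ by Theorem~\ref{thm:main}. Since $\bt$ is
torsion-free, $E_0$ contains every root of unity whose order involves only
primes dividing some $q_n$. Hence $E=E_0\times E_1$, where $E_1$ consists of
the eigenvalues of order coprime to every $q_n$. For $\lambda\in E_1$ we have
$\lambda^N\in E_0\cap E_1=\{1\}$. So $E_1$ is a finite cyclic group, of some
order $h$ coprime to every $q_n$, and the dual of $E$ is $G\times\Z/h\Z$.
\end{proof}

\end{document}
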